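# Extensions between Langlands quotients of graded Hecke algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan computed $\mathrm{Ext}^1$ between simple modules of a graded Hecke algebra from filtrations of standard modules, assuming that certain extensions between the tempered data vanish. We remove this assumption and extend the result to all cohomological degrees, all finite real reflection groups and all complex parameters. We also determine the universal deformation ring of every simple module from that of its tempered datum, and compute its Krull dimension. Finally, we construct prime simple modules in type $A$ with arbitrarily many self-extensions, which disproves a conjecture of Chari, Moura and Young.

## 1. Introduction

Let $W$ be a finite real reflection group whose simple roots $\Pi$ span the complex vector space $V$. Let $k$ be any $W$-invariant complex parameter function. The graded Hecke algebra is $\mathbb H=\mathbb C[W]\otimes S(V)$, with
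$$t_{s_\alpha}v-s_\alpha(v)t_{s_\alpha}=k_\alpha\,\alpha^\vee(v)\qquad(\alpha\in\Pi,\ v\in V).$$
For $J\subseteq\Pi$ we have the parabolic subalgebra $\mathbb H_J=\mathbb H_J^{ss}\otimes S(V_J^\perp)$, where $V_J^\perp=V^{W_J}$. We write $V_J^{\vee,\perp}\subseteq V^\vee$ for the annihilator of $J$, and $W^J$ for the minimal representatives of $W/W_J$.

Let $\nu\in V^\vee$ be real and dominant, and put $J=\{\alpha\in\Pi:\nu(\alpha)=0\}$. Let $\mathcal T_\nu$ be the category of finite-dimensional $\mathbb H_J$-modules whose weights have real part in $\nu-\sum_{\alpha\in J}\mathbb R_{\ge0}\alpha^\vee$.

For simple $U\in\mathcal T_\nu$, the standard module $I(U)=\mathbb H\otimes_{\mathbb H_J}U$ has a unique maximal submodule $N(U)$, with simple quotient $L(U)$. Every simple module arises from a unique pair $(\nu,U)$ [Ev, KR]. We write $\nu\le\mu$ if $\mu-\nu$ is a nonnegative combination of simple coroots. Throughout, $U_i\in\mathcal T_{\nu_i}$ is simple, $L_i=L(U_i)$ and $N_i=N(U_i)$.

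### 1.1. Previous results

For algebras coming from extended affine Hecke algebras, the main theorem of Chan [Ch] says the following.

* If $\nu_2<\nu_1$, then $\mathrm{Ext}^1(L_1,L_2)\cong\mathrm{Ext}^1(L_2,L_1)\cong\mathrm{Hom}(N_1,L_2)$. If $\nu_1,\nu_2$ are incomparable, then $\mathrm{Ext}^1(L_1,L_2)=0$.
* Suppose that $\nu_1=\nu_2$ and that
$$\mathrm{Ext}^1_{\mathbb H_J^{ss}}(U_1,U_2)=0.\tag{$*$}$$
Then $\mathrm{Ext}^1(L_1,L_2)=0$ if $U_1\not\cong U_2$. If $U_1\cong U_2$, it is
$$V_{\rm bad}^\perp=\{\eta\in V_J^{\vee,\perp}:\mathrm{JF}^1_\eta=\mathrm{JF}^2_\eta\},$$
where $\mathrm{JF}_\eta$ is the Jantzen filtration obtained by twisting $U_1$ by $t\eta$.

Removing $(*)$ is posed as a problem in [Ch, §1.4]. The hypothesis is restrictive: in type $A$ with $k=1$ and $U_1=U_2$, it holds only for twists of discrete series.

The other explicit results I know concern special families:

* tempered modules and discrete series [OS, Ch2];
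* generalized Steinberg representations [Or];
* Speh modules and modules with one $W$-type [CZ, Che].

The Jantzen conjecture, assumed in the examples of [Ch], was recently proved by Ciubotaru for equal parameters, real central character and dominant directions [Ci], and by Droschl for $GL_n$ [Dr]. It concerns twists of the tempered datum, so it does not address $(*)$.

There is also a conjectural answer in type $A$. A simple module over a quantum loop algebra is *prime* if it is not a tensor product of two nontrivial modules. Chari, Moura and Young [CMY] conjectured that a nontrivial simple module $M$ is prime if and only if $\dim\mathrm{Ext}^1(M,M)=1$. They proved this for $\mathfrak{sl}_2$ and verified it for large families. Under Schur–Weyl duality it predicts that a simple Hecke module of type $A$ that is not parabolically induced has no self-extension other than the central twist.

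### 1.2. New results

For $E\in\mathcal T_\nu$ put $I(E)=\mathbb H\otimes_{\mathbb H_J}E$ and $\nabla(E)=\mathrm{Hom}_{\mathbb H_J}(\mathbb H,E)$. In §2 we write the long intertwining operator as an explicit natural map
$$\Delta^E:I(E)\to\nabla(E).$$
Let $N(E)$ be its kernel and $C(E)$ its cokernel, and put $C_i=C(U_i)$. For simple $U$ the image of $\Delta^U$ is $L(U)$.

Let $\zeta$ be the class of an extension $0\to U_2\to E\to U_1\to0$ in $\mathcal T_\nu$. The snake lemma gives a map
$$\partial(\zeta):N_1\to C_2 .$$
Multiplying a cocycle for $\zeta$ by $t$ gives a one-parameter deformation of $U_1\oplus U_2$. It therefore gives a Jantzen filtration $\mathrm{JF}_\zeta$ of $I(U_1)\oplus I(U_2)$ (see §3).

**Theorem A.** *The following hold for all $W$, $k$, $U_1$, $U_2$ and all $i$.*

1. *$\mathrm{Ext}^i_{\mathbb H}(L_1,L_2)\cong\mathrm{Ext}^i_{\mathbb H}(L_2,L_1)$. If $\nu_1\not\le\nu_2$, this group is $\mathrm{Ext}^{i-1}_{\mathbb H}(N_1,L_2)$. If $\nu_1,\nu_2$ are incomparable, it is $\mathrm{Ext}^{i-2}_{\mathbb H}(N_1,C_2)$.*
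2. *If $\nu_1=\nu_2$, there is a long exact sequence*
$$\cdots\to\mathrm{Ext}^{i-2}_{\mathbb H}(N_1,C_2)\to\mathrm{Ext}^i_{\mathbb H}(L_1,L_2)\to\mathrm{Ext}^i_{\mathbb H_J}(U_1,U_2)\to\mathrm{Ext}^{i-1}_{\mathbb H}(N_1,C_2)\to\cdots$$
*in which the map $\mathrm{Ext}^1_{\mathbb H_J}(U_1,U_2)\to\mathrm{Hom}_{\mathbb H}(N_1,C_2)$ is $\partial$.*
3. *If $\nu_1=\nu_2$, then $\operatorname{im}\partial(\zeta)\cong\mathrm{JF}^1_\zeta/\mathrm{JF}^2_\zeta$. Hence*
$$\mathrm{Ext}^1_{\mathbb H}(L_1,L_2)\cong\{\zeta\in\mathrm{Ext}^1_{\mathbb H_J}(U_1,U_2):\ \mathrm{JF}^1_\zeta=\mathrm{JF}^2_\zeta\}.$$

Ext groups of negative degree are zero. Under $(*)$, the Künneth formula shows that $\mathrm{Ext}^1_{\mathbb H_J}(U_1,U_2)$ is $V_J^{\vee,\perp}$ or $0$, and we recover Chan's theorem. For algebras coming from affine Hecke algebras with positive parameters, the tempered groups $\mathrm{Ext}^i_{\mathbb H_J}(U_1,U_2)$ are known in terms of R-groups [OS].

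The next theorem treats self-extensions to all orders. Let $\mathcal R_M$ be the universal deformation ring of a simple module $M$. Define the *corank* of a simple $\mathbb H$-module $L$ by
$$c(L)=\max\{|\Pi|-|K| : L\cong\mathbb H\otimes_{\mathbb H_K}M\text{ for some }K\subseteq\Pi\text{ and some }M\}.$$

**Theorem B.** *Let $L=L(U)$ and $\ell=\dim L$.*

1. *$\mathcal R_L$ is the quotient of $\mathcal R_U$ by the $(\ell+1)\times(\ell+1)$ minors of the intertwining operator of the universal deformation of $U$.*
2. *The Krull dimension of $\mathcal R_L$ is $c(L)$. Hence $\dim\mathrm{Ext}^1_{\mathbb H}(L,L)\ge c(L)$, with equality if and only if $\mathcal R_L$ is a power series ring.*

The difference between the two sides of this inequality is unbounded.

**Theorem C.** *For every $a\ge1$ there is an $n$ with the following properties.*

1. *The graded Hecke algebra of type $A_{n-1}$ with $k=1$ has a simple module $L$ with $c(L)=0$ and $\dim\mathrm{Ext}^1(L,L)\ge a$.*
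2. *For $N>n$, the quantum loop algebra of $\mathfrak{sl}_N$, at a parameter that is not a root of unity, has a prime simple finite-dimensional module $M$ with $\dim\mathrm{Ext}^1(M,M)\ge a+1$.*

*In particular, the conjecture of Chari, Moura and Young is false.*

**Sources of ideas.** Sections 2 and 3 follow the pattern of highest weight theory. The principle that a self-extension is determined by its top part appears in [CMY] and [Ch]. The upper bound in Theorem B(2) uses the idea of Lusztig's first reduction theorem [Lu]. Lemma 5.1 was suggested by universal quivers [FIL] and asymptotic sign coherence [GN, BN], but is proved directly.

## 2. Preliminaries

### 2.1. Self-duality

Let $\bullet$ be the anti-involution with $v^\bullet=v$ and $t_w^\bullet=t_{w^{-1}}$. It defines a duality $M\mapsto M^\bullet$ on finite-dimensional modules, which preserves weights and their multiplicities.

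**Lemma 2.1.** *Every simple $\mathbb H$-module satisfies $M^\bullet\cong M$.*

*Proof.* Following [CH], we first show that $\mathbb H/[\mathbb H,\mathbb H]$ is spanned by the elements $t_wf$ with $K\subseteq\Pi$, $w\in W_K$ and $f\in S(V_K^\perp)$. By induction on degree, it suffices to check this in $\operatorname{gr}\mathbb H=S(V)\rtimes W$.

There we have $[v,wf]=w(w^{-1}v-v)f$ and $V=V^w\oplus(w^{-1}-1)V$. So $wS(V)$ is spanned modulo commutators by $wS(V^w)$. After conjugating $w$, the pointwise stabilizer of $V^w$ is some $W_K$. Then $w\in W_K$ and $V^w=V_K^\perp$, as required.

Such an $f$ commutes with $\mathbb C[W_K]$, and $w$ is conjugate to $w^{-1}$ in $W_K$ [GP, §3.2]. Thus $(t_wf)^\bullet=t_{w^{-1}}f$ is conjugate to $t_wf$. So $M$ and $M^\bullet$ have the same character, and they are isomorphic. ∎

### 2.2. The top of a module

Fix $\nu$ and a $W$-invariant inner product. Let $h\in V$ be defined by $\lambda(h)=(\lambda,\nu)$. It is central in $\mathbb H_J$.

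For a finite-dimensional $\mathbb H$-module $M$, let $M^{\rm top}$ be the sum of the generalized eigenspaces of $h$ whose eigenvalues have real part $(\nu,\nu)$. This is an $\mathbb H_J$-direct summand, with a natural projection $\mathrm{pr}:M\to M^{\rm top}$. The functor $M\mapsto M^{\rm top}$ is exact.

On $E\in\mathcal T_\nu$, every eigenvalue of $h$ has real part $(\nu,\nu)$. Ext groups vanish between modules on which a central element has disjoint spectra. Also $\mathbb H$ is free over $\mathbb H_J$ on both sides. Shapiro's lemma therefore gives
$$\mathrm{Ext}^i_{\mathbb H}(I(E),M)=\mathrm{Ext}^i_{\mathbb H_J}(E,M^{\rm top}),\qquad \mathrm{Ext}^i_{\mathbb H}(M,\nabla(E))=\mathrm{Ext}^i_{\mathbb H_J}(M^{\rm top},E).\tag{2.1}$$

**Lemma 2.2.** *Let $E\in\mathcal T_\nu$. All weights of $I(E)$ have real part $\le\nu$. Moreover $I(E)^{\rm top}=1\otimes E$ and $\dim\nabla(E)^{\rm top}=\dim E$.*

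*Proof.* The weights of $I(E)$, with multiplicity, are the $w\gamma$ with $w\in W^J$ and $\gamma$ a weight of $E$. Since $w$ sends $J$ to positive roots, $\operatorname{Re}w\gamma\le w\nu\le\nu$. If $w\ne1$, then $w\nu\neq\nu$, so
$$\operatorname{Re}(w\gamma)(h)\le(w\nu,\nu)<(\nu,\nu).$$
This proves the assertions about $I(E)$. The last assertion follows from $\nabla(E)\cong I(E^\bullet)^\bullet$. ∎

Define
$$\Delta^E:I(E)\to\nabla(E),\qquad \Delta^E(x)(y)=\mathrm{pr}(yx)\quad(y\in\mathbb H).$$
This map is $\mathbb H$-linear and natural in $E$. Taking $y=1$ shows that it is injective on tops, hence bijective on tops by Lemma 2.2. Therefore
$$N(E)^{\rm top}=0,\qquad(\operatorname{im}\Delta^E)^{\rm top}\cong E.\tag{2.2}$$
If $U$ is simple, every proper submodule of $I(U)$ has zero top and is killed by $\Delta^U$. So $\operatorname{im}\Delta^U=L(U)$.

**Lemma 2.3** (compare [Ch, Proposition 1.1]). *Let $U\in\mathcal T_\nu$ be simple and let $\mu$ be dominant. Let $M$ be a finite-dimensional $\mathbb H$-module whose weights have real part $\le\mu$. If $\mathrm{Ext}^*_{\mathbb H_J}(U,M)$ or $\mathrm{Ext}^*_{\mathbb H_J}(M,U)$ is nonzero, then $\nu\le\mu$.*

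*Proof.* Write $\mu-\nu=\sum c_\alpha\alpha^\vee$. The fundamental weights $\omega_\alpha$ with $\alpha\notin J$ are central in $\mathbb H_J$. So $M$ has a weight $\gamma$ with $\operatorname{Re}\gamma(\omega_\alpha)=\nu(\omega_\alpha)$ for these $\alpha$. This gives $c_\alpha\ge0$ for $\alpha\notin J$. For $\beta\in J$ we then have
$$\sum_{\alpha\in J}c_\alpha\alpha^\vee(\beta)=\mu(\beta)-\sum_{\alpha\notin J}c_\alpha\alpha^\vee(\beta)\ge0.$$
The inverse Cartan matrix of $J$ has nonnegative entries, so $c_\alpha\ge0$ for $\alpha\in J$ too. ∎

## 3. Proof of Theorem A

We use the exact sequences
$$0\to N_1\to I(U_1)\to L_1\to0,\tag{3.1}$$
$$0\to L_2\to\nabla(U_2)\to C_2\to0.\tag{3.2}$$

**Part (1).** The symmetry follows from $\mathrm{Ext}^i(X,Y)\cong\mathrm{Ext}^i(Y^\bullet,X^\bullet)$ and Lemma 2.1.

If $\nu_1\not\le\nu_2$, then Shapiro's lemma and Lemmas 2.2 and 2.3 give $\mathrm{Ext}^*(I(U_1),L_2)=0$. Now apply $\mathrm{Hom}(-,L_2)$ to (3.1).

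If also $\nu_2\not\le\nu_1$, the same lemmas give $\mathrm{Ext}^*(N_1,\nabla(U_2))=0$. Now apply $\mathrm{Hom}(N_1,-)$ to (3.2).

**Part (2).** By (2.1) and (2.2),
$$\mathrm{Ext}^i_{\mathbb H}(I(U_1),L_2)=\mathrm{Ext}^i_{\mathbb H_J}(U_1,U_2),\qquad\mathrm{Ext}^*_{\mathbb H}(N_1,\nabla(U_2))=0.$$
The second equality makes the connecting maps of (3.2) isomorphisms
$$\mathrm{Ext}^{i-1}(N_1,C_2)\xrightarrow{\ \sim\ }\mathrm{Ext}^i(N_1,L_2).\tag{3.3}$$
Substituting these into the long exact sequence of $\mathrm{Hom}(-,L_2)$ applied to (3.1) gives the required sequence.

It remains to identify the map in degree one. Let $\zeta$ be represented by $E$. The corresponding extension of $I(U_1)$ by $L_2$ is $I(E)/N_2$. Its restriction to $N_1$ is $F/N_2$, where $F$ is the preimage of $N_1$ in $I(E)$. By naturality $\Delta^E(F)\subseteq\nabla(U_2)$, and we get a commutative diagram
$$\begin{array}{ccccccccc}0&\to&L_2&\to&F/N_2&\to&N_1&\to&0\\&&\|&&\downarrow{\scriptstyle\Delta^E}&&\downarrow\\0&\to&L_2&\to&\nabla(U_2)&\to&C_2&\to&0.\end{array}$$
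The right vertical map is, by definition, the snake map $\partial(\zeta)$. So the upper row is the pullback of (3.2) along $\partial(\zeta)$. Its class therefore corresponds to $\partial(\zeta)$ under (3.3).

**Part (3).** Let $E_t$ be an $\mathbb H_J\otimes\mathbb C[[t]]$-module, free of finite rank over $\mathbb C[[t]]$, with special fibre $E_0\in\mathcal T_\nu$. Each $E_t/t^rE_t$ lies in $\mathcal T_\nu$. By naturality, their intertwining operators define a $\mathbb C[[t]]$-linear map $\Delta_t:I(E_t)\to\nabla(E_t)$. The Jantzen filtration is
$$\mathrm{JF}^r=\text{the image of }\Delta_t^{-1}\big(t^r\nabla(E_t)\big)\text{ in }I(E_0).$$

Let $\kappa\in\mathrm{Ext}^1(E_0,E_0)$ be the class of $E_t/t^2E_t$, and let $\partial(\kappa):N(E_0)\to C(E_0)$ be its snake map. We have $\mathrm{JF}^1=N(E_0)$, and $\mathrm{JF}^2$ is the image of $N(E_t/t^2E_t)$ in $N(E_0)$. The snake lemma gives $\mathrm{JF}^2=\ker\partial(\kappa)$, so
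$$\mathrm{JF}^1/\mathrm{JF}^2\cong\operatorname{im}\partial(\kappa).\tag{3.4}$$

Now let $\pi_i$ be the action on $U_i$, and let $z$ be a cocycle representing $\zeta$. The filtration $\mathrm{JF}_\zeta$ is that of the family
$$\begin{pmatrix}\pi_2&tz\\0&\pi_1\end{pmatrix}\quad\text{on }(U_2\oplus U_1)[[t]].$$
For this family, $\kappa$ has $\zeta$ as its only nonzero component. By naturality, $\partial(\kappa)$ has $\partial(\zeta)$ as its only nonzero component. Thus (3.4) gives $\operatorname{im}\partial(\zeta)\cong\mathrm{JF}^1_\zeta/\mathrm{JF}^2_\zeta$. Finally, part (2) gives $\mathrm{Ext}^1(L_1,L_2)\cong\ker\partial$. ∎

**Comparison with [Ch].** Let $E$ be the twist of $U$ by $t\eta$, modulo $t^r$. Chan's operator on $I(E)$ is bijective on tops, and its target is isomorphic to $I(E)^\bullet$ [Ch, §§4.2, 6.1]. That target has no nonzero submodule with zero top. Its map to $\nabla(E)$, adjoint to the projection onto the top, is therefore injective, and it is bijective by dimension. This map carries his operator to $\Delta^E$. So the two definitions of $\mathrm{JF}_\eta$ agree, and (3.4) gives $V^\perp_{\rm bad}=V_J^{\vee,\perp}\cap\ker\partial$.

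**Example.** In general $\ker\partial$ does not respect the Künneth decomposition. Work first with $GL_4$ and $k=1$. Let $\mathrm{St}$ be the Steinberg module of weight $(-\frac12,\frac12)$, let $\chi_c$ be the character of weight $c$, and write $\times$ for induction. Take $U=\chi_1\boxtimes(\mathrm{St}\times\chi_0)$.

The eigenvalues $\pm\frac12$ are not congruent to $0,1$ modulo $\mathbb Z$, so the block is a tensor product of two $GL_2$ blocks [Lu]. The twists $(t_1,s,t_0)$ of the three factors are coordinates on $\mathrm{Ext}^1(U,U)$, and $\ker\partial=\{t_1=t_0\}$.

Passing to type $A_3$ imposes $t_1+2s+t_0=0$. The two Künneth summands are then $\{s=t_0\}$ and $\{t_1=0\}$. The kernel is spanned by $(1,-1,1)$ and meets both in zero. Thus $V^\perp_{\rm bad}=0$, although $\mathrm{Ext}^1(L(U),L(U))=\mathbb C$.

## 4. Proof of Theorem B

Let $M$ be a finite-dimensional simple module over a finitely generated $\mathbb C$-algebra. Let $S$ be a finite-dimensional commutative local $\mathbb C$-algebra. A deformation of $M$ over $S$ is a module with a commuting $S$-action, free over $S$, together with an identification of its special fibre with $M$.

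By Schlessinger's criteria [Sch], deformations are classified by a complete Noetherian local ring $\mathcal R_M$ with tangent space $\mathrm{Ext}^1(M,M)$. By Burnside's theorem and Nakayama's lemma, the algebra and $S$ together generate all $S$-linear endomorphisms of a deformation. In particular, central elements act on deformations by scalars.

**Lemma 4.1.** *Let $\Phi$ be a map of finite free $S$-modules whose reduction $\Phi_0$ has rank $\ell$. The $(\ell+1)$-minors of $\Phi$ vanish if and only if $\dim\operatorname{im}\Phi=\ell\dim S$. In that case $\operatorname{im}\Phi$ is a free direct summand with special fibre $\operatorname{im}\Phi_0$.*

*Proof.* In suitable bases $\Phi=\mathrm{id}_\ell\oplus\Sigma$, where $\Sigma$ has entries in the maximal ideal. Both conditions say that $\Sigma=0$. ∎

**Part (1).** Let $E$ be a deformation of $U$ over $S$. By naturality, $\Delta^E$ is $S$-linear and commutes with base change. If its $(\ell+1)$-minors vanish, then $\operatorname{im}\Delta^E$ is a deformation of $L$ by Lemma 4.1. Its top is $E$ by (2.2).

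Conversely, let $M$ be a deformation of $L$. Its direct summand $E=M^{\rm top}$ is $S$-free, so it is a deformation of $U$. The adjunction maps
$$I(E)\to M\to\nabla(E)$$
compose to $\Delta^E$ and are bijective on tops. Every nonzero subquotient of $M$ has nonzero top. So the first map is surjective and the second is injective. Hence $M\cong\operatorname{im}\Delta^E$, and the minors vanish by Lemma 4.1.

The two constructions are mutually inverse and natural in $S$, which proves (1).

**Part (2).** Let $\mathfrak z$ be the annihilator of $L$ in the centre $S(V)^W$.

*Lower bound.* Suppose $L=\mathbb H\otimes_{\mathbb H_K}M$. Then $M$ is simple; let $\gamma$ be one of its weights. Twisting $M$ by $\eta\in V_K^{\vee,\perp}$ gives a local homomorphism from $\mathcal R_L$ to the completed local ring $O$ of $V_K^{\vee,\perp}$ at $0$.

An element $p\in\mathfrak z$ maps to $p(\gamma+\eta)$. These polynomials have finitely many common zeros, so the closed fibre of $\mathcal R_L\to O$ is Artinian. Hence $\dim\mathcal R_L\ge\dim O=|\Pi|-|K|$.

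*The ring $\mathcal R_L/\mathfrak z\mathcal R_L$ is Artinian.* Let $S$ be an Artinian quotient of $\mathcal R_L$, and let $B\subseteq\mathrm{Mat}_\ell(S)$ be the image of $\mathbb H$. The algebra $B$ maps onto $\mathrm{Mat}_\ell(\mathbb C)$ with nilpotent kernel. After lifting matrix units and changing basis, we have $B=\mathrm{Mat}_\ell(S')$ for a subalgebra $S'\subseteq S$.

The deformation descends to $S'$, so universality forces $S'=S$. If $\mathfrak zS=0$, it follows that $\dim S\le\dim\mathbb H/\mathfrak z\mathbb H<\infty$. This uniform bound proves the claim.

*Upper bound.* Let $D$ be a domain quotient of $\mathcal R_L$ of the same Krull dimension. Enlarge $D$ by adjoining the eigenvalues of a basis of $V$ on the universal module. This is a finite extension. So $D$ remains a complete local domain of that dimension with residue field $\mathbb C$, and $\mathfrak zD$ is $\mathfrak m_D$-primary.

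Consider the universal module over the fraction field of $D$. Its weights are $W$-conjugate, since the centre acts by scalars. Write each weight as $\lambda=\lambda_0+\eta$, with $\lambda_0\in V^\vee$ and $\eta\in V^\vee\otimes\mathfrak m_D$. Let $M_\eta$ be the sum of the generalized weight spaces with second component $\eta$.

The element $\tau_\alpha=t_{s_\alpha}\alpha-k_\alpha$ maps $M_\eta$ to $M_{s_\alpha\eta}$, and $\tau_\alpha^2=k_\alpha^2-\alpha^2$. If $s_\alpha\eta\ne\eta$, then $\lambda(\alpha)\notin\mathbb C$, so this map is invertible. Hence $\dim M_\eta$ is constant on the $W$-orbit.

Choose $\eta$ in the orbit whose stabilizer is a standard parabolic subgroup $W_K$. The operator $t_{s_\alpha}$ maps the generalized $\lambda$-weight space into the sum of those for $\lambda$ and $s_\alpha\lambda$. So $M_\eta$ is an $\mathbb H_K$-submodule, of dimension $\ell/|W^K|$.

By properness of the Grassmannian over $\operatorname{Spec}D$, the special fibre $L$ also has an $\mathbb H_K$-submodule $M$ of this dimension. The surjection $\mathbb H\otimes_{\mathbb H_K}M\to L$ is then an isomorphism. Thus $c(L)\ge|\Pi|-|K|$.

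Finally, $\eta\in V_K^{\vee,\perp}\otimes\mathfrak m_D$. The ideal generated by its $|\Pi|-|K|$ coordinates contains $\mathfrak zD$. Krull's height theorem gives $\dim D\le|\Pi|-|K|\le c(L)$. ∎

## 5. Proof of Theorem C

We construct a prime module as the image of an intertwining operator whose rank stays constant to high order in $a+1$ variables.

### 5.1. Results used

Let $R=\bigoplus_\beta R(\beta)$ be the symmetric quiver Hecke algebra of type $A_8$ over $\mathbb C$. Its polynomial generators $y_i$ have degree $2$. Write $\circ$ for induction and $q$ for the upward grading shift; we allow half-integer shifts.

Every simple graded module is $q^jM$ with $M$ self-dual, and we call $j$ its *shift*. For a finite-dimensional graded $R(\beta)$-module $M$, put $\langle M\rangle=q^{-(\beta,\beta)/4}[M]$. A simple module is *prime* if it is not $M'\circ M''$ with both factors of nonzero weight.

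**(F1)** [BK; Ro, §3.2]. Finite-dimensional $R$-modules with nilpotent $y_i$ are equivalent to finite-dimensional modules over the graded Hecke algebras of the $GL_n$, with $k=1$ and eigenvalues in $\{1,\dots,8\}$. The same holds for affine Hecke algebras with parameter $\xi$ not a root of unity and eigenvalues in $\{\xi,\dots,\xi^8\}$. The equivalences respect induction, and the simple modules are gradable.

**(F2)** [KKK]. Let $M_t=\mathbb C[t]\otimes M$, with $\deg t=2$ and $y_i$ acting by $y_i+t$. For simple $M,M'$ there is a homogeneous $\mathbb C[s,t]$-linear homomorphism
$$M_s\circ M'_t\to M'_t\circ M_s,$$
the renormalized R-matrix. It is nonzero at $s=t=0$. It becomes invertible after inverting $s-t$, so it is injective.

**(F3)** [GLS, KKKO]. Over $\mathbb Z[q^{\pm1/2}]$, the Grothendieck ring is a quantum cluster algebra whose frozen variables are not inverted. It has the following properties.

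* The quantum torus of a seed has a basis $X^c$ with $X^cX^{c'}=q^{\Lambda(c,c')/2}X^{c+c'}$.
* The columns $b_j$ of the exchange matrix satisfy $\Lambda(c,b_j)=2\epsilon c_j$, where the sign $\epsilon$ depends only on conventions. In particular they are linearly independent.
* Each cluster monomial $X^c$, $c\ge0$, is $\langle M\rangle$ for a self-dual simple $M$.
* Duality induces the bar anti-involution, which fixes every $X^c$ and inverts $q$.
* The mutable part of an initial quiver is a triangle with seven vertices on each side. It is cut from the quiver on $\mathbb Z^2$ with arrows $v\to v+(1,0)$, $v\to v+(0,1)$ and $v\to v-(1,1)$.

Consequently, for self-dual simple $M$, the coefficients of $\langle M\rangle$ in the basis $X^c$ are bar-invariant and lie in $\mathbb Z_{\ge0}[q^{\pm1/2}]$. Positivity holds because, for large $c$, the product $\langle M\rangle X^c$ is both a combination of cluster monomials and a shifted class of a module.

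**(F4)** [BFZ, §4; FZ, §11]. At $q=1$, expand an element of the cluster algebra in a cluster $(x_j)$. Frozen variables have nonnegative exponents. If $j$ is mutable and $r>0$, the coefficient of $x_j^{-r}$ is divisible by the $r$-th power of the exchange binomial at $j$.

### 5.2. A seed

**Lemma 5.1.** *For every $m\ge1$ there is a seed with mutable vertices $1,2,3$ such that:*

* *there are $m$ arrows $1\to2$, two arrows $2\to3$, and no arrows between $1$ and $3$;*
* *there are no arrows from $2$ to any vertex other than $3$, mutable or frozen.*

*Proof.* Mutation at a vertex of a full subquiver commutes with restriction to that subquiver. We use this repeatedly.

*Step 1: two double arrows.* Take the six neighbours of $(0,0)$ and the six neighbours of $(3,0)$. These twelve vertices fit in a triangle with seven vertices on each side. They span two alternately oriented hexagons, joined by the single arrow $p=(1,0)\to p'=(2,0)$. Within their hexagons, $p$ is a source and $p'$ is a sink.

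Write the first hexagon as
$$p\to h_1\leftarrow h_2\to h_3\leftarrow h_4\to h_5\leftarrow p.$$
Mutating at $h_2,h_4,h_3$ turns it into two directed paths from $p$ to $h_3$. Now mutate at $h_1,h_2,h_5,h_4$, dropping each vertex from the subquiver after its mutation. This leaves $p\rightrightarrows h_3$. Treat the second hexagon in the same way, with arrows reversed. We obtain the full subquiver
$$h_3\leftleftarrows p\to p'\leftleftarrows h'.$$

*Step 2: an arrow of multiplicity $m$.* Mutate repeatedly at the current source of the double arrow joining $h'$ and $p'$. The signed numbers of arrows from $p$ to its source and its sink are, successively,
$$(0,1),\ (1,0),\ (2,-1),\ \dots,\ (m+1,-m).$$
At the last stage, call the sink $1$, and put $2=p$ and $3=h_3$. The first condition now holds.

*Step 3: the arrows leaving $2$.* Call the sequence of mutations at $1,2,3$ a round. Each mutation is at a source of the subquiver on $\{1,2,3\}$, and a round restores this subquiver.

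Fix any other vertex $j$ of the whole quiver. Let $c_i$ be the signed number of arrows $j\to i$, and write $x^+=\max(x,0)$. Mutation at the source $i$ negates $c_i$, and adds $c_i^+$ to $c_l$ for each arrow $i\to l$.

In round $n$, let $v_n$ be the value of $c_2$ just before the mutation at $2$. Let $w_n$ be the value of $c_3$ just before the mutation at $3$. At the end of the round $c_2=-v_n+2w_n^+$. Therefore
$$w_n+w_{n-1}=2v_n^+,\qquad v_{n+1}+v_n\ge2w_n^+.$$
These give $w_{n+1}+2w_n+w_{n-1}\ge4w_n^+$, so the sequence $(w_n^+)$ is convex. A convex sequence of nonnegative integers is eventually nondecreasing. Thus, for all large $n$,
$$2w_n^+\ge w_n+w_{n-1}=2v_n^+\ge v_n .$$
This says that $c_2\ge0$ at the end of round $n$. There are finitely many $j$, so a sufficiently late round gives the second condition. ∎

### 5.3. The prime module

Fix $a\geq 1$, take $m\ge a$, and put $d=m-a+1$. In the seed of Lemma 5.1 the exchange relations are
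$$x_1x_1'=Q+x_2^mP_1,\qquad x_2x_2'=x_3^2+x_1^mP_2.$$
Here $Q,P_1,P_2$ are monomials not involving $x_1,x_2,x_3$, and $Q,P_1$ are coprime. Let $A$ and $B$ be the self-dual simple modules corresponding to $x_1'$ and $x_2'$.

Define exponent vectors $f,g,u,v$ by
$$x^f=Q/x_1,\qquad x^g=x_3^2/x_2,\qquad x^u=x_2^mP_1/Q,\qquad x^v=x_1^mP_2/x_3^2.$$
With $b_j$ counting incoming minus outgoing arrows, $u=-b_1$ and $v=b_2$. So (F3) gives
$$\Lambda(f,u)=2\epsilon,\qquad\Lambda(f,v)=\Lambda(u,g)=0,\qquad\Lambda(u,v)=2\epsilon m.$$

We have $\langle A\rangle=X^f+X^{f+u}$ and $\langle B\rangle=X^g+X^{g+v}$. Put $e(i,l)=af+g+iu+lv$. The quantum binomial theorem gives
$$\langle A\rangle^a\langle B\rangle=q^{a\Lambda(f,g)/2}\sum_{i=0}^a\sum_{l=0}^1q^{\epsilon ilm}{a\brack i}X^{e(i,l)}.$$
Here ${a\brack i}$ is the symmetric Gaussian binomial, whose exponents lie between $\pm i(a-i)$. The product in the opposite order is obtained by inverting $q$.

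Hence the modules $A^{\circ a}\circ B$ and $B\circ A^{\circ a}$ can be shifted and named $F_0,G_0$, in an order depending only on $\epsilon$, so that
$$\langle F_0\rangle=\sum_{i,l}q^{ilm}{a\brack i}X^{e(i,l)},\qquad\langle G_0\rangle=\sum_{i,l}q^{-ilm}{a\brack i}X^{e(i,l)}.\tag{5.1}$$
The two shifts used here differ by $\pm a\Lambda(f,g)$, with a sign independent of $a$.

**Lemma 5.2.** *There is a self-dual simple module $L$ whose class at $q=1$ is*
$$[L]=\frac{x_3^2\,(Q+x_2^mP_1)^a+x_1^mP_2Q^a}{x_1^ax_2}.\tag{5.2}$$
*It occurs exactly once, with shift $0$, in each of $F_0$ and $G_0$. All other composition factors have shift $\ge d$ in $F_0$ and shift $\le-d$ in $G_0$.*

*Proof.* First set $q=1$. By positivity, the class of each composition factor is a subsum of $\sum\binom aix^{e(i,l)}$. The first two coordinates of $e(i,l)$ are $(lm-a,\ im-1)$, and the others are nonnegative.

Only $e(0,0)$ and $e(0,1)$ have negative second coordinate, and both occur with coefficient $1$. By (F4) at vertex $2$, they belong to the same composition factor $L$, which has multiplicity one. By (F4) at vertex $1$, the factor $L$ then contains all of $x^{e(0,0)}(1+x^u)^a$.

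The remaining terms $x^{e(i,1)}$, $i\ge1$, are cluster monomials, so they are classes of simple modules. By linear independence of simple classes, every other composition factor is one of these.

Now restore $q$. Bar-invariance of the coefficient of $X^{e(0,0)}$ in $\langle L\rangle$ shows that $L$ has shift $0$ in both modules. For $i\ge1$, all exponents in $q^{im}{a\brack i}$ are at least $i(m-a+i)\ge d>0$. The coefficient of $X^{e(i,1)}$ in $\langle L\rangle$ is a bar-invariant subsum of this polynomial, so it is zero. This proves (5.2). The bounds on the shifts now follow from (5.1). ∎

**Lemma 5.3.** *The module $L$ is prime.*

*Proof.* Suppose $[L]=[M'][M'']$ with $M',M''$ simple of nonzero weight. Both factors have nonnegative Laurent coefficients, and only two powers of $x_1$ occur in (5.2). So one factor, say $[M']$, involves a single power of $x_1$.

The coefficient of the higher power of $x_1$ in (5.2) is a monomial. Hence $[M']=x^c$. We have $c\ge0$ by (F4), and $c\ne0$. Choose $j$ with $c_j>0$, and consider $[M'']=x^{-c}[L]$.

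If $j=1$, the coefficient of $x_1^{-a-c_1}$ is a unit times the $a$-th power of the exchange binomial, contrary to (F4). If $j=2$, the coefficient of $x_2^{-1-c_2}$ is a unit times the exchange binomial, again contrary to (F4).

Let $j\ne1,2$. The variable $x_j$ does not divide the numerator of (5.2), so it has a negative exponent in $[M'']$. By (F4), $j$ is mutable and $1+x^{b_j}$ divides a nonzero polynomial in $x^u,x^v$. This is impossible, because $b_1,b_2,b_j$ are linearly independent. ∎

### 5.4. Deforming the module

Let $S=\mathbb C[t_0,\dots,t_a]$ and $\mathfrak m=(t_0,\dots,t_a)$. In $F_0$ and $G_0$, replace $B$ by $B_{t_0}$ and the copies of $A$ by $A_{t_1},\dots,A_{t_a}$. This gives graded modules $F$ and $G$, free over $S$.

Moving $B_{t_0}$ past the $a$ other factors by (F2) gives an injective homogeneous map $\Phi:F\to G$.

**Lemma 5.4.** *The image of $\Phi$ modulo $\mathfrak m^d$ is a deformation of $L$ over $S/\mathfrak m^d$.*

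*Proof.* The $\mathfrak m$-adic filtration shows that the composition factors of $F$ and $G$ are those of $F_0$ and $G_0$, shifted by the degrees of the monomials of $S$. Each graded multiplicity is finite.

We first show that $\deg\Phi=0$. The degree of the composite of R-matrices is proportional to $a$, and so is the difference of the shifts in (5.1). It therefore suffices to treat $a=1$.

In that case $L$ occurs with shift $0$ in $F$, and only with shifts $\ge0$ in $G$. Injectivity gives $\deg\Phi\ge0$. On the other hand, $\Phi_0:F_0\to G_0$ is nonzero by (F2). All shifts in $F_0$ are $\ge0$ and all shifts in $G_0$ are $\le0$, so $\deg\Phi\le0$.

Return to general $a$. Each $q^jL$ has the same multiplicity in $F$ and in $G$. Since $\Phi$ is injective of degree $0$, no shift of $L$ occurs in its cokernel.

Let $1\le r\le d$, and let $\bar\Phi$ be the reduction of $\Phi$ modulo $\mathfrak m^r$. Composition factors other than shifts of $L$ have shift $\ge d$ in the source of $\bar\Phi$. In the target they have shift at most $-d+2(r-1)<d$. So only shifts of $L$ occur in $\operatorname{im}\bar\Phi$. None occurs in $\operatorname{coker}\bar\Phi$, which is a quotient of $\operatorname{coker}\Phi$. Hence
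$$\dim\operatorname{im}\bar\Phi=\dim L\cdot\dim S/\mathfrak m^r.$$
The case $r=1$ gives $\operatorname{im}\Phi_0=L$. The case $r=d$, together with Lemma 4.1, completes the proof. ∎

**Lemma 5.5.** *Put $\sigma=a(a+1)/2$. If $m\ge a+\sigma+1$, then $\dim\mathrm{Ext}^1(L,L)\ge a+1$, where Ext is taken in ungraded modules.*

*Proof.* Let $n_A,n_B>0$ be the heights of the weights of $A$ and $B$. For $r\ge1$, the central element $p_r=\sum_iy_i^r$ has positive degree, so it kills every simple graded module. It therefore acts on $F$ by the scalar
$$\pi_r=n_Bt_0^r+n_A(t_1^r+\dots+t_a^r).$$

The only common zero of $\pi_1,\dots,\pi_{a+1}$ is the origin: group the equal nonzero coordinates and apply the Vandermonde determinant. So these polynomials form a regular sequence. The quotient by them has top polynomial degree $\sum_{r=1}^{a+1}(r-1)=\sigma$. Thus
$$\mathfrak m^{\sigma+1}\subseteq(\pi_1,\dots,\pi_{a+1}).$$

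Let $s=\dim\mathrm{Ext}^1(L,L)$. The maximal ideal of $\mathcal R_L$ has $s$ generators. Lift their images under the map $\mathcal R_L\to S/\mathfrak m^d$ given by Lemma 5.4 to $\phi_1,\dots,\phi_s\in\mathfrak m$.

Each $p_r$ acts on the universal deformation by an element of the maximal ideal of $\mathcal R_L$. Hence $\pi_r\in(\phi_1,\dots,\phi_s)+\mathfrak m^d$. Since $d\ge\sigma+2$, we get
$$\mathfrak m^{\sigma+1}\subseteq(\phi_1,\dots,\phi_s)+\mathfrak m^{\sigma+2}.$$
By Nakayama's lemma, $(\phi_1,\dots,\phi_s)$ is primary to the maximal ideal of $S_{\mathfrak m}$. Krull's height theorem gives $s\ge a+1$. ∎

### 5.5. Conclusion

Choose $m$ as in Lemma 5.5. By (F1), $L$ gives a simple module over the graded Hecke algebra of some $GL_n$. It is not induced from a proper parabolic subalgebra, and its space of self-extensions has dimension at least $a+1$.

This algebra is the tensor product of the algebra of type $A_{n-1}$ with a polynomial ring in one variable. Restriction to the first factor preserves simplicity and the property of not being induced. By the Künneth formula it lowers $\dim\mathrm{Ext}^1$ by one. This proves part (1).

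For part (2), use (F1) to regard $L$ as a module over the affine Hecke algebra. For $n<N$, the Schur–Weyl functor of Chari and Pressley [CP] is an equivalence onto the finite-dimensional modules of level $n$ over the quantum loop algebra of $\mathfrak{sl}_N$. It takes induction to tensor product. So the image $M$ of $L$ is simple, and $\dim\mathrm{Ext}^1(M,M)\ge a+1$.

Suppose $M=M'\otimes M''$ with both factors nontrivial. They are simple, and their highest weights add up to that of $M$. These weights are therefore partitions of positive integers $n',n''$ with $n'+n''=n<N$. So $M'$ and $M''$ have levels $n'$ and $n''$ and come from Hecke modules. Then $L$ is induced, contrary to Lemma 5.3. Thus $M$ is prime. ∎

## References

[BFZ] A. Berenstein, S. Fomin, A. Zelevinsky, *Cluster algebras III*, Duke Math. J. 126 (2005).

[BK] J. Brundan, A. Kleshchev, *Blocks of cyclotomic Hecke algebras and Khovanov–Lauda algebras*, Invent. Math. 178 (2009).

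[BN] A. Burcroff, S. Neville, *Eventual sign coherence*, arXiv:2605.12865.

[Ch] K. Y. Chan, *Some methods of computing first extensions between modules of graded Hecke algebras*, arXiv:1510.05410.

[Ch2] K. Y. Chan, *Duality for Ext-groups and extensions of discrete series for graded Hecke algebras*, Adv. Math. 294 (2016).

[CZ] K. Y. Chan, P. Zhou, *On Ext-groups between Arthur-type modules of the graded Hecke algebra of type A*, arXiv:2611.22961.

[CMY] V. Chari, A. Moura, C. Young, *Prime representations from a homological perspective*, arXiv:1112.6376.

[CP] V. Chari, A. Pressley, *Quantum affine algebras and affine Hecke algebras*, Pacific J. Math. 174 (1996).

[Che] Q. Chen, *The extension groups of one K-type representations of graded Hecke algebra*, arXiv:2611.04535.

[Ci] D. Ciubotaru, *Jantzen filtrations for graded affine Hecke algebras*, arXiv:2609.03651.

[CH] D. Ciubotaru, X. He, *The cocenter of the graded affine Hecke algebra and the density theorem*, J. Pure Appl. Algebra 220 (2016).

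[Dr] J. Droschl, *Generalized Jantzen filtration, hyperbolic restriction, and characteristic cycles*, arXiv:2608.29312.

[Ev] S. Evens, *The Langlands classification for graded Hecke algebras*, Proc. Amer. Math. Soc. 124 (1996).

[FIL] S. Fomin, K. Igusa, K. Lee, *Universal quivers*, Algebr. Comb. 4 (2021).

[FZ] S. Fomin, A. Zelevinsky, *Cluster algebras II*, Invent. Math. 154 (2003).

[GP] M. Geck, G. Pfeiffer, *Characters of finite Coxeter groups and Iwahori–Hecke algebras*, Oxford, 2000.

[GLS] C. Geiß, B. Leclerc, J. Schröer, *Cluster structures on quantum coordinate rings*, Selecta Math. 19 (2013).

[GN] M. Gekhtman, T. Nakanishi, *Asymptotic sign coherence conjecture*, Exp. Math. 31 (2022).

[KKK] S.-J. Kang, M. Kashiwara, M. Kim, *Symmetric quiver Hecke algebras and R-matrices of quantum affine algebras*, Invent. Math. 211 (2018).

[KKKO] S.-J. Kang, M. Kashiwara, M. Kim, S.-j. Oh, *Monoidal categorification of cluster algebras*, J. Amer. Math. Soc. 31 (2018).

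[KR] C. Kriloff, A. Ram, *Representations of graded Hecke algebras*, Represent. Theory 6 (2002).

[Lu] G. Lusztig, *Affine Hecke algebras and their graded version*, J. Amer. Math. Soc. 2 (1989).

[OS] E. Opdam, M. Solleveld, *Extensions of tempered representations*, Geom. Funct. Anal. 23 (2013).

[Or] S. Orlik, *On extensions of generalized Steinberg representations*, J. Algebra 293 (2005).

[Ro] R. Rouquier, *2-Kac–Moody algebras*, arXiv:0812.5023.

[Sch] M. Schlessinger, *Functors of Artin rings*, Trans. Amer. Math. Soc. 130 (1968).
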